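\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\ACK}{\mathsf{ACKERMANN}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\Rule}{\mathrm{rule}}

\title{Reachability in Bidirected Pushdown VASS by Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pushdown vector addition system with states (PVASS) is a finite automaton
with a stack and $d$ non-negative counters. It is \emph{bidirected} if each
of its transitions can be undone by another one. Ganardi, Majumdar,
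Pavlogiannis, Sch\"utze and Zetzsche proved that reachability in bidirected
PVASS is in $\ACK$, and in $\F_{4d+11}$ for fixed $d$. We give a short,
self-contained proof of this theorem, which also lowers the bound in fixed
dimension to $\F_{d+2}$.

The algorithm is a single Knuth--Bendix completion loop on configurations.
Its rules never mention more than one stack letter, and each iteration at most
triples their size. The proof needs no semilinear sets, Presburger arithmetic
or polynomial ideals.
\end{abstract}

\section{Introduction}

Stacks and counters are two basic kinds of unbounded storage in verification.
A stack models recursion, and counters without zero tests model unboundedly
many processes or resources. For either kind, the central algorithmic question
is reachability: does some run lead from one given configuration to another?

\paragraph{Pushdown VASS}
A \emph{pushdown VASS} (PVASS) has both kinds of storage, and its
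\emph{dimension} is its number of counters. Reachability in PVASS was shown
decidable only recently, by Guttenberg, Keskin and Meyer~\cite{GKM}. Their
algorithm is intricate, and its complexity bound is hyper-Ackermannian.

\paragraph{Bidirectedness}
In a \emph{bidirected} system every transition comes with its reverse, so
reachability is an equivalence relation. For bidirected PVASS, Ganardi,
Majumdar, Pavlogiannis, Sch\"utze and Zetzsche~\cite{GMPSZ} proved as their
main theorem that reachability is in $\ACK$, and in $\F_{4d+11}$ in fixed
dimension~$d$.

Their algorithm computes, for each stack height in turn, a semilinear
representation of a congruence on vectors. The analysis of one round uses
Gr\"obner bases of elimination ideals and ideal quotients, bounds for linear
Diophantine systems, Presburger quantifier elimination and an induction on the
dimension. To bound the number of rounds, they translate congruences into
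upward closed sets in four times the dimension and apply a length function
theorem. We are not aware of another proof of these bounds.

\paragraph{Contributions}
We give an elementary proof of the following strengthening.

\begin{theorem}\label{thm:main}
Reachability in bidirected PVASS is in $\ACK$. For every fixed dimension
$d\ge1$ it is in $\F_{d+2}$, and hence primitive recursive.
\end{theorem}

The classes are those of Schmitz~\cite{Schmitz}; we recall them in
Section~\ref{sec:ackermann}. Dimension $0$ reduces to dimension $1$ by adding
an unused counter.

Our idea is to compute the least configuration in each equivalence class. We
order configurations by stack height first and counter sum second, and we use
transitions only in the decreasing direction. In particular, we pop but never
push. When two such rewrite rules lead from one configuration to different
results, we add a rule that joins the results. Three observations, made in
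Section~\ref{sec:decidability}, drive the proof.
\begin{enumerate}
\item Since no rule pushes, a new rule again mentions at most one stack letter.
\item A new rule arises from at most one pop on each side, and only pops can
  raise the counter sum. So it is at most three times as large as the largest
  earlier rule.
\item A new rule starts from a configuration to which no earlier rule applies.
\end{enumerate}
Thus the left-hand sides of the new rules form a controlled bad sequence in
finitely many copies of $\N^d$. In Section~\ref{sec:ackermann} we bound its
length by a direct count.

\paragraph{Related work}
Completion by critical pairs is due to Buchberger~\cite{Buchberger} and to
Knuth and Bendix~\cite{KB}, and Lemma~\ref{lem:correct} follows the usual proof
of Newman's lemma~\cite{Newman}. Without a stack, our algorithm is essentially
the procedure of Ballantyne and Lankford~\cite{BL} for commutative semigroups,
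which terminates by Dickson's lemma; see~\cite{Kapur} for a recent account.
Without counters, it merges states that are reached by popping the same letter
from the same state. This is the familiar step in bidirected Dyck
reachability~\cite{CCP} and in Stallings folding~\cite{Stallings}. Rewriting at
one end of a word also underlies completion for one-sided ideals in free
algebras~\cite{Mora,Reinert}. Our contribution is to treat stack and counters
in one completion, with the control on sizes described above. The counting
arguments in Section~\ref{sec:ackermann} are adapted from Figueira, Figueira,
Schmitz and Schnoebelen~\cite{FFSS}, and are included to keep the paper
self-contained.

Decidability for bidirected PVASS of dimension one was first shown by
Kjelstr{\o}m and Pavlogiannis~\cite{KP}. Besides the theorem reproved here,
\cite{GMPSZ} contains a $\mathsf{PSPACE}$ upper bound in dimension one and a
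$\mathsf{TOWER}$ lower bound in arbitrary dimension. We do not revisit these
two results.

\section{Preliminaries}

\paragraph{Vectors}
For $\bm{x}\in\Z^d$, let $\|\bm{x}\|$ be the \emph{sum} of the absolute values
of its entries. The order $\le$ and the maximum $\vee$ of vectors are taken
componentwise. We put $\bm{v}^+=\bm{v}\vee\bm{0}$ and
$\bm{v}^-=(-\bm{v})\vee\bm{0}$, so that $\bm{v}=\bm{v}^+-\bm{v}^-$.

\paragraph{Pushdown VASS}
A PVASS of dimension $d\ge 1$ has a finite set $Q$ of states, a finite stack
alphabet $\Gamma$ and a finite set $T$ of transitions $(p,\bm{v},\alpha,q)$.
Here $p,q\in Q$, the vector $\bm{v}\in\Z^d$ is written in binary, and $\alpha$
is $\varepsilon$, a push $a$ or a pop $\bar a$ with $a\in\Gamma$. A
\emph{configuration} $c=(q,\bm{x},w)\in Q\times\N^d\times\Gamma^*$ has
\emph{height} $h(c)=|w|$ and \emph{norm} $\|c\|=\|\bm{x}\|$. For all
$w\in\Gamma^*$ and all $\bm{x}$ with $\bm{x},\bm{x}+\bm{v}\in\N^d$, the
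transition $(p,\bm{v},\alpha,q)$ allows the \emph{step}
\begin{align*}
 (p,\bm{x},w)&\to(q,\bm{x}+\bm{v},w\alpha)
   &&\text{if }\alpha\in\Gamma\cup\{\varepsilon\},\\
 (p,\bm{x},wa)&\to(q,\bm{x}+\bm{v},w)
   &&\text{if }\alpha=\bar a.
\end{align*}
The PVASS is \emph{bidirected} if $T$ is closed under
$(p,\bm{v},\alpha,q)\mapsto(q,-\bm{v},\bar\alpha,p)$, where
$\bar{\bar a}=a$ and $\bar\varepsilon=\varepsilon$.

From now on we fix a bidirected PVASS. We write $c\sim c'$ if a sequence of
zero or more steps leads from $c$ to $c'$. This is an equivalence relation.
The \emph{reachability problem} is to decide whether
$(s,\bm{0},\varepsilon)\sim(t,\bm{0},\varepsilon)$ for given states $s$ and $t$.

\paragraph{Shifts}
A \emph{shift} adds a fixed vector $\bm{y}\in\N^d$ to the counters and puts a
fixed word $u\in\Gamma^*$ underneath the stack:
\[ \sigma(q,\bm{x},w)=(q,\bm{x}+\bm{y},uw). \]
Shifts are closed under composition. They map steps to steps and therefore
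preserve $\sim$. We write $c\sqsubseteq c'$ if $c'=\sigma c$ for some shift
$\sigma$, which is then unique. Explicitly,
$(q,\bm{x},w)\sqsubseteq(q',\bm{x}',w')$ means that $q=q'$,
$\bm{x}\le\bm{x}'$ and $w$ is a suffix of $w'$.

\section{Decidability}\label{sec:decidability}

\paragraph{Rules}
Number the states, and give the configuration $c=(q,\bm{x},w)$ the key
\[ \bigl(h(c),\ \|c\|,\ \bm{x}(1),\dots,\bm{x}(d),\ q\bigr)\in\N^{d+3}. \]
Write $c\prec c'$ if the key of $c$ is lexicographically smaller than the key
of $c'$. This strict partial order is well-founded. It is preserved by shifts,
since a shift adds the same vector to all keys.

A \emph{rule} is a pair $(\ell,r)$ of configurations with
\[ \ell\sim r,\qquad \ell\succ r,\qquad h(\ell)\le1,\qquad h(r)=0. \]
Its \emph{norm} is $\max(\|\ell\|,\|r\|)$. Suppose that $c\sim c'$, $c\ne c'$
and $h(c)+h(c')\le1$. Then $c$ and $c'$ have different keys, and the smaller of
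the two has height $0$. So one of $(c,c')$ and $(c',c)$ is a rule, which we
call $\Rule(c,c')$.

Given a finite list $R$ of rules, we \emph{rewrite}
$\sigma\ell\Rightarrow\sigma r$ for every $(\ell,r)\in R$ and every shift
$\sigma$. Thus $(\ell,r)$ applies to $c$ exactly if $\ell\sqsubseteq c$.
Rewriting is preserved by shifts, and $c\Rightarrow c'$ implies $c\sim c'$ and
$c\succ c'$. Starting from $c$, apply the first applicable rule of $R$ for as
long as there is one. Since $\prec$ is well-founded, this process ends. Its
result is the \emph{normal form} $\nf_R(c)$.

\paragraph{Initial rules}
For each transition $(p,\bm{v},\alpha,q)$ with
$\alpha\in\Gamma\cup\{\varepsilon\}$, consider the step
\[ c=(p,\bm{v}^-,\varepsilon)\ \to\ (q,\bm{v}^+,\alpha)=c'. \]
Let $R_0$ list $\Rule(c,c')$ for all these steps with $c\neq c'$. The
transition is enabled at $(p,\bm{x},w)$ exactly if $\bm{x}\ge\bm{v}^-$, so all
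its steps are shifts of the displayed one. By bidirectedness, every popping
step is the reverse of a pushing step. Hence, whenever $R$ contains $R_0$,
\begin{equation}\label{eq:steps}
 e\to e'\quad\text{implies}\quad
 e=e'\ \text{ or }\ e\Rightarrow e'\ \text{ or }\ e'\Rightarrow e.
\end{equation}

\paragraph{Critical pairs}
Take two rules of $R$, possibly equal, with left-hand sides
$(q,\bm{x}_1,w_1)$ and $(q,\bm{x}_2,w_2)$, where one of $w_1,w_2$ is a suffix
of the other. Let $w$ be the longer of these words. Both rules apply to their
\emph{overlap}
\[ o=(q,\ \bm{x}_1\vee\bm{x}_2,\ w), \]
and the two results form a \emph{critical pair} $(c_1,c_2)$. We have
$h(o)\le 1$, and a rule with $w_i=w$ empties the stack. Therefore
\begin{equation}\label{eq:height}
 c_1\sim c_2\qquad\text{and}\qquad h(c_1)+h(c_2)\le1.
\end{equation}
If two rules apply to the same configuration $c$, then they have an overlap
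$o$, and $c=\sigma o$ for some shift $\sigma$. In this case they rewrite $c$ to
$\sigma c_1$ and $\sigma c_2$.

\begin{algorithm}[ht]
\KwData{A bidirected PVASS and states $s,t$}
$R\leftarrow R_0$\;
\While{$R$ has a critical pair $(c_1,c_2)$ with $\nf_R(c_1)\ne\nf_R(c_2)$}{
  append $\Rule(\nf_R(c_1),\nf_R(c_2))$ to $R$\;
}
\Return whether $\nf_R(s,\bm{0},\varepsilon)=\nf_R(t,\bm{0},\varepsilon)$\;
\caption{Completion for bidirected PVASS.}\label{alg}
\end{algorithm}

\paragraph{The algorithm}
Algorithm~\ref{alg} is the entire decision procedure. Rewriting stays within a
$\sim$-class and never increases the height. So \eqref{eq:height} also holds
for the two normal forms, and the appended rule is defined.

\begin{example}
Take the transitions $(q,2,\varepsilon,q)$ and $(p,1,a,q)$ and their reverses.
The initial rules are $(q,2,\varepsilon)\Rightarrow(q,0,\varepsilon)$ and
$(q,1,a)\Rightarrow(p,0,\varepsilon)$. Their overlap $(q,2,a)$ yields the rule
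$(q,0,a)\Rightarrow(p,1,\varepsilon)$. The two popping rules overlap in
$(q,1,a)$, which yields $(p,2,\varepsilon)\Rightarrow(p,0,\varepsilon)$. With
these four rules the loop stops.
\end{example}

The next lemma shows that the answer of the algorithm is correct.

\begin{lemma}\label{lem:correct}
Suppose that $R$ contains $R_0$ and that $\nf_R(c_1)=\nf_R(c_2)$ for every
critical pair $(c_1,c_2)$ of $R$. Then for all configurations $c,c'$ we have
$c\sim c'$ if and only if $\nf_R(c)=\nf_R(c')$.
\end{lemma}
\begin{proof}
We first show, by induction on $c$ along $\prec$, that $c\Rightarrow c'$
implies $\nf_R(c)=\nf_R(c')$. Let $c\Rightarrow c''$ use the first rule
applicable to $c$, so that $\nf_R(c)=\nf_R(c'')$. There are a critical pair
$(c_1,c_2)$ and a shift $\sigma$ with $c'=\sigma c_1$ and $c''=\sigma c_2$. Put
$e=\nf_R(c_1)=\nf_R(c_2)$. Shifting the rewrite sequences from $c_1$ and $c_2$
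to $e$ gives
\[ c'\Rightarrow^*\sigma e\qquad\text{and}\qquad c''\Rightarrow^*\sigma e. \]
All configurations in these two sequences are smaller than $c$. By induction,
$\nf_R(c')=\nf_R(\sigma e)=\nf_R(c'')=\nf_R(c)$.

By \eqref{eq:steps}, no step of the PVASS changes the normal form. This proves
``only if''. The converse holds because $c\sim\nf_R(c)$ for every $c$.
\end{proof}

For termination, let $\ell_1,\ell_2,\dots$ be the left-hand sides of the
appended rules, in order. Put
\[ N=\max\Bigl(d,\ |T|,\ |Q|(|\Gamma|+1),\
   \max_{(p,\bm{v},\alpha,q)\in T}\|\bm{v}\|\Bigr). \]

\begin{lemma}\label{lem:control}
We have $\ell_i\not\sqsubseteq\ell_j$ for all $i<j$. Moreover, every
configuration computed in the $i$-th test of the loop condition has height at
most $1$ and norm at most $3^iN$. In particular, $h(\ell_i)\le1$ and
$\|\ell_i\|\le3^iN$.
\end{lemma}
\begin{proof}
The configuration $\ell_j$ is a normal form for the earlier rules, so none of
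them applies to it. This is the first claim.

For the second, suppose that all rules of $R$ have norm at most $M$. An overlap
then has height at most $1$ and norm at most $2M$. A rule $(\ell,r)$ with
$h(\ell)=0$ keeps the height. It does not increase the norm, because
$r\prec\ell$ forces $\|r\|\le\|\ell\|$. A rule with $h(\ell)=1$ increases the
norm by at most $M$, but it lowers the height. It can thus occur at most once
in a rewrite sequence from an overlap. So the whole sequence has norm at most
$3M$, and the same holds for the appended rule. The initial rules have norm at
most $N$, and the claim follows by induction on $i$.
\end{proof}

Decidability follows. If the loop ran forever, infinitely many $\ell_i$ would
share their state and stack content. Dickson's lemma would then give $i<j$ with
$\ell_i\sqsubseteq\ell_j$, contradicting Lemma~\ref{lem:control}.

\section{Ackermann upper bound}\label{sec:ackermann}

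It remains to make the last argument quantitative.

\paragraph{Fast-growing complexity classes}
Writing $f^j$ for the $j$-th iterate of $f$, define
\[ F_0(x)=x+1,\qquad F_{k+1}(x)=F_k^{x+1}(x),\qquad F_\omega(x)=F_{x+1}(x). \]
For finite $k$, the value $F_k(x)$ exceeds $x$ and is monotone in both $k$ and
$x$. Also $F_2(x)=2^{x+1}(x+1)-1$. For $3\le\alpha\le\omega$, the class
$\F_\alpha$ consists of the problems decidable in deterministic time
$O(F_\alpha(p(n)))$ for some $p$ in a class $\mathscr{F}_{<\alpha}$ of
functions~\cite{Schmitz}. We only need that $\mathscr{F}_{<\alpha}$ contains all
elementary functions. By definition, $\ACK=\F_\omega$.

\paragraph{Controlled sequences}
We first treat the lexicographic order and then reduce to it.

\begin{lemma}\label{lem:lex}
Let $k,x\ge1$, and let $\bm{z}_0,\dots,\bm{z}_{m-1}\in\N^k$ be strictly
decreasing in the lexicographic order. If, for each $i$, all entries of
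$\bm{z}_i$ are less than $3^ix/2$, then $3^mx\le F_{k+1}(x)$.
\end{lemma}
\begin{proof}
The first entries of the vectors do not increase, so they take at most
$(x+1)/2$ values. For $k=1$ this gives $m\le(x+1)/2$, and hence
$3^mx\le2^{x+1}x\le F_2(x)$.

For $k>1$, cut the sequence into maximal blocks with the same first entry.
Consider a block $\bm{z}_i,\dots,\bm{z}_{j-1}$ and delete the first entries.
The result satisfies the hypothesis for $k-1$ and $3^ix$, so
$3^jx\le F_k(3^ix)$ by induction on $k$. There are at most $x+1$ blocks, and
thus $3^mx\le F_k^{x+1}(x)=F_{k+1}(x)$.
\end{proof}

\begin{lemma}\label{lem:length}
If Algorithm~\ref{alg} appends $m$ rules, then $3^{m+1}N\le F_{d+2}(3N)$.
\end{lemma}
\begin{proof}
A \emph{region} is a set of configurations obtained by fixing the state, the
stack content and the values of some counters. The other counters are
\emph{free}, and their number is the \emph{dimension} of the region. We build
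lists $L_0,\dots,L_m$ of regions such that $L_i$ covers every configuration $c$
of height at most $1$ with $\ell_1,\dots,\ell_i\not\sqsubseteq c$.

The list $L_0$ has one region of dimension $d$ for each state and each stack
content of length at most $1$. These are at most $N$ regions. Now let $i\ge1$.
By Lemma~\ref{lem:control}, some region $A$ in $L_{i-1}$ contains
$\ell_i=(q,\bm{x},w)$. If $(q,\bm{y},w)\in A$ and
$\ell_i\not\sqsubseteq(q,\bm{y},w)$, then $\bm{y}(j)<\bm{x}(j)$ for some
counter $j$, which must be free in $A$. So we obtain $L_i$ by replacing $A$
with the regions
\[ \{(q,\bm{y},w)\in A\mid\bm{y}(j)=b\}
   \qquad\text{for $j$ free in $A$ and $0\le b<\bm{x}(j)$}. \]
There are at most $\|\ell_i\|\le3^iN$ of them, and each has smaller dimension
than $A$.

Let $\bm{z}_i\in\N^{d+1}$ count the regions in $L_i$ of dimension
$d,d-1,\dots,0$, in this order. Then $\bm{z}_0,\dots,\bm{z}_m$ is strictly
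decreasing in the lexicographic order. The entries of $\bm{z}_i$ are at most
$N(1+3+\dots+3^i)<3^i\cdot3N/2$. Lemma~\ref{lem:lex} with $k=d+1$ and $x=3N$
gives $3^{m+1}\cdot 3N\le F_{d+2}(3N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg} is correct by Lemma~\ref{lem:correct}. To bound its running
time, put $B=F_{d+2}(3N)$. By Lemma~\ref{lem:length}, the loop condition is
tested at most $B$ times. The list $R$ has at most $2B$ rules, and so at most
$4B^2$ critical pairs. By Lemmas~\ref{lem:control} and~\ref{lem:length}, all
configurations that occur have height at most $1$ and norm at most $B$. There
are at most $N(B+1)^d$ such configurations, and a rewrite sequence never
repeats one. The total time is therefore $B^{O(d)}$, which is $O(2^{2^B})$
because $d\le B$.

For $k\ge3$ we have
$F_k(x+1)=F_{k-1}^{x+2}(x+1)\ge F_{k-1}(F_k(x))\ge2^{F_k(x)}$. Using this twice,
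and then $d\le N$, we get
\[ 2^{2^B}\ \le\ F_{d+2}(3N+2)\ \le\ F_\omega(3N+2). \]
Since $N$ is at most exponential in the input size, the problem lies in
$\F_{d+2}$ for fixed $d$, and in $\F_\omega=\ACK$ when $d$ is part of the input.
\end{proof}

\section{Conclusion}

Reachability in bidirected PVASS can be decided by ordinary completion, and
counting the rules gives the bounds $\ACK$ and $\F_{d+2}$. The final list of
rules does not depend on $s$ and $t$. By Lemma~\ref{lem:correct}, it rewrites
every configuration, whatever its stack, to the least configuration reachable
from it. So one completion answers all reachability queries for the system.

The gap to the $\mathsf{TOWER}$ lower bound of~\cite{GMPSZ} remains. Our
analysis treats the left-hand sides as an arbitrary controlled bad sequence.
Without a stack this is wasteful, since reachability is then
$\mathsf{EXPSPACE}$-complete~\cite{MM}. It would be interesting to know whether
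the stack can really force completed rule sets of Ackermannian size.

\end{document}
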